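# The Chamfer Distance in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Chamfer distance between two sets of $n$ points in $d$ dimensions can be $(1\pm\varepsilon)$-approximated in time $O(nd/\varepsilon^2)$ under every $\ell_p$ norm, $1\le p\le\infty$. For constant $\varepsilon$ this is optimal and closes the gap left by Feng and Indyk. The algorithm extends to all symmetric norms. For finite $p$ we also separate the dimension from the accuracy, obtaining time $\tilde O(nd+n/\varepsilon^2)$. Finally, we give a near-linear-time algorithm for an arbitrary norm presented by a value-and-subgradient oracle. It makes $O(n\log\log n+n/\varepsilon^2)$ oracle calls, and we prove that $\Omega(n/\varepsilon^2)$ calls are necessary.

## 1. Introduction

For $A,B\subset\mathbb R^d$ of size at most $n$, let

$$\mathrm{opt}_a=\min_{b\in B}\|a-b\|,\qquad \mathrm{CH}(A,B)=\sum_{a\in A}\mathrm{opt}_a .$$

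To *approximate* $\mathrm{CH}$ means to output a value in $(1\pm\varepsilon)\mathrm{CH}(A,B)$ with probability at least $0.9$. This requires $\Omega(nd)$ time. The best previous upper bounds are as follows.

| Norm | Time | Source |
|---|---|---|
| $\ell_1,\ell_2$ | $O(nd\log n/\varepsilon^2)$ | Bakshi, Indyk, Jayaram, Silwal, Waingarten [1] |
| $\ell_1$ | $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$ | Feng, Indyk [2] |
| $\ell_2$ | $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$ | Feng, Woodruff [3] |
| $\ell_p$, $1<p<2$, for $d\ge\mathrm{poly}(\log n,1/\varepsilon)$ | $nd\,\mathrm{poly}(\log\log n,\log\frac1\varepsilon)/\varepsilon^2$ | Feng, Woodruff [3] |

All these bounds are superlinear for constant $\varepsilon$. All these algorithms also end with $\Omega(1/\varepsilon^2)$ exact scans of $B$. (The summary of [2] in [3, §2.3] omits the cost of these scans, but the final bounds of both papers include it.)

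### Model

As in [2], coordinates are integers of magnitude $n^{O(1)}$, and the machine is a randomized word RAM with $O(\log n)$-bit words. We assume $d,1/\varepsilon\le n^{O(1)}$ and
$$\|x\|_\infty\le\|x\|\le n^{O(1)}\|x\|_\infty .$$
A norm is *symmetric* if it is invariant under permutations and sign changes of the coordinates. We normalize symmetric norms by $\|e_1\|=1$, and the displayed condition is then automatic.

The norm is given by an oracle with running time $T\ge d$. On input $x$, it returns $\|x\|$ and the coefficients of a linear functional $\varphi_x$ with
$$|\varphi_x(y)|\le\|y\|\ \text{ for all }y,\qquad \varphi_x(x)\ge\|x\|/2 .$$
Any subgradient of the norm at $x$ qualifies.

On the word RAM, nonintegral quantities are kept to precision $n^{-C}$ for a large constant $C$, and we suppress these negligible errors. For fixed $p$, powers and roots to this precision take $O(1)$ time, by table lookup and a constant number of Taylor terms. Thus $T=O(d)$ for $\ell_p$.

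### Results

**Theorem 1 (linear time).** For every symmetric norm, $\mathrm{CH}$ can be approximated in time $O(nT/\varepsilon^2)$. In particular, the time is $O(nd/\varepsilon^2)$ for each fixed $\ell_p$, $1\le p\le\infty$.

**Theorem 2 (separating $d$ from $\varepsilon$).** Fix $1\le p<\infty$. For $\varepsilon\ge n^{-1/20}$, the $\ell_p$ Chamfer distance can be approximated in time
$$O\big(nd+n\varepsilon^{-2}\log^{O(1)}(2/\varepsilon)\big).$$
For smaller $\varepsilon$, the time is $(nd+n\varepsilon^{-2})\log^{O(1)}n$.

The next theorem uses a real RAM. Arithmetic, comparisons, floors of polynomially bounded numbers, and uniform or Gaussian samples have unit cost.

**Theorem 3 (all norms).** For an arbitrary norm, $\mathrm{CH}$ can be approximated with $O(n(\log\log n+\varepsilon^{-2}))$ oracle calls, in time
$$O\big(nT(\log\log n+\varepsilon^{-2})+n\log n\big).$$

This covers, for example, the spectral, nuclear and transportation norms. The norm needs no preprocessing.

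**Theorem 4 (lower bound).** There is a constant $\varepsilon_0>0$ such that, for $n^{-1/2}\le\varepsilon\le\varepsilon_0$, every algorithm that approximates $\mathrm{CH}$ for all norms in dimension $2n$ makes $\Omega(n/\varepsilon^2)$ oracle calls.

Hence the oracle complexity is $\Theta(n/\varepsilon^2)$ for $n^{-1/2}\le\varepsilon\le(\log\log n)^{-1/2}$. We do not know whether the $\log\log n$ term is needed for general norms, or whether $\varepsilon^{-2}$ is needed for $\ell_p$. Our constants are large and have not been optimized.

### Ideas and credit

We use the importance sampling of [1] repeatedly. A very crude estimate shrinks $A$ to a small power of $n$. We then reverse the search: we preprocess the small set $A$ and query it with the points of $B$. For symmetric norms, the search structure is an automaton that spends constant time per coordinate. For general norms, a constant number of linear functionals gives an $O(m^{0.6})$-approximation when $|A|=m$, which is enough to keep shrinking $A$.

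We adapt several known ideas:

- random coordinate scaling into $\ell_\infty$ [4], with one-sided guarantees as in [3];
- coordinate cuts in $\ell_\infty$ [5] and geometrically distributed radii [6];
- the use of two independent hierarchies, and of tournaments in blocks, both from [2];
- Scheffé tests [7], random projection to constant dimension [8], and multilevel Monte Carlo [9].

A recent decomposition of $\ell_\infty$ [10] has a stronger guarantee than our Lemma 9, but takes time $\tilde O(nd^2)$ rather than $O(nd)$.

**Conventions.** Logarithms are base 2, and $n$ exceeds a suitable constant. We bound expected times; a cutoff gives worst-case bounds at a small loss in success probability. It suffices to achieve error $O(\varepsilon)$. Radix sort orders $O(n)$ words in $O(n)$ time, so we can first delete $A\cap B$ from $A$ in time $O(nd)$. Afterwards all distances between $A$ and $B$ are at least 1.

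## 2. Shrinking $A$

A set $A$ with positive weights $w_a$ has *cost* $\Phi=\sum_a w_a\mathrm{opt}_a$. Initially all weights are 1. Random numbers $D_a$ are *$K$-estimates* if $D_a\ge\mathrm{opt}_a$ always and $\mathbb E D_a\le K\,\mathrm{opt}_a$.

**Lemma 5 (resampling).** Given $K$-estimates, put $W=\sum_a w_aD_a$. Draw $M$ independent points, choosing $a$ with probability $w_aD_a/W$ and giving that draw weight $W/(MD_a)$. The cost $\Phi'$ of the sample satisfies
$$\mathbb E\Phi'=\Phi,\qquad \mathbb E\Phi'^2\le(1+K/M)\Phi^2 .$$

*Proof.* Given the estimates, $\Phi'$ is an average of $M$ independent variables $W\mathrm{opt}_a/D_a\in[0,W]$, each with mean $\Phi$. Its conditional variance is therefore at most $W\Phi/M$. Finally, $\mathbb EW\le K\Phi$. ∎

We merge repeated draws by adding their weights. Successive rounds with parameters $(K_i,M_i)$ and fresh randomness produce a cost with mean $\mathrm{CH}$ and variance at most
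$$\Big(\exp\Big(\sum_iK_i/M_i\Big)-1\Big)\mathrm{CH}^2. \tag{1}$$

We have two sources of estimates. First, a *$K$-assignment* is a random map $c:B\to A$ with $\mathbb E\|b-c(b)\|\le K\operatorname{dist}(b,A)$ for every $b$.

**Lemma 6 (reversal).** If $|A|=m$, a $K$-assignment yields $(2K+1)$-estimates in time $O((n+m^2)T)$.

*Proof.* Set $D_a=\min_b(\|a-c(b)\|+\|c(b)-b\|)\ge\mathrm{opt}_a$. To compute these values, keep only the closest point assigned to each member of $A$. If $b$ is nearest to $a$, then $D_a\le\mathrm{opt}_a+2\|b-c(b)\|$ and $\operatorname{dist}(b,A)\le\mathrm{opt}_a$. ∎

Second, consider a random list of partitions of $X=A\cup B$ that includes the trivial partition. It has *stretch $K$* if, for all distinct $x,y$, the least diameter of a part containing both has expectation at most $K\|x-y\|$. Such a list gives $K$-estimates in time $O(nT)$ per partition. Indeed, choose one point of $B$ in each part that meets $B$, and let $D_a$ be the least distance from $a$ to the chosen points of its parts.

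**Lemma 7.** Let $R$ range over $1,q,\dots,q^L$, where $q^L\ge\operatorname{diam}X$ and $L\ge1$, and use the trivial partition at the top scale. Suppose the partition at scale $R$ has parts of diameter at most $\alpha R$ and separates $x,y$ with probability at most $\beta\|x-y\|/R$, where $\alpha,\beta\ge1$. Then the stretch is $O(\alpha\beta qL)$.

*Proof.* The first scale at which $x,y$ share a part has expectation at most $1+\sum_{i<L}q^{i+1}\beta\|x-y\|/q^i$. Also $\|x-y\|\ge1$. ∎

## 3. Symmetric norms

Throughout this section the norm is symmetric, and hence monotone in the absolute values of the coordinates. Write $\lambda=\log(2d)$.

### 3.1 Partitions in linear time

**Lemma 8.** In time $O(T\lambda)$ one can sample integers $s_1,\dots,s_d\in[1,d]$ such that $|x|:=\max_k s_k|x_k|$ satisfies, for every $x$ and every power of two $\tau\ge1$,
$$\mathbb E|x|=O(\lambda^2)\|x\|,\qquad \Pr\big[\|x\|>\tau\lambda|x|\big]\le e^{-\tau}.$$

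*Proof.* Let $\nu(j)=\|e_1+\dots+e_j\|$. Then $1\le\nu(j)\le\lceil j/k\rceil\nu(k)$ for all $j,k\le d$. Choose independent powers of two $J_k\le d$ with $\Pr[J_k\ge j]=1/j$ for each power of two $j\le d$. Set $s_k=\lceil\nu(J_k)\rceil$.

By symmetry, assume $|x_1|\ge\dots\ge|x_d|$. Since $\nu(k)|x_k|\le\|x\|$, we have
$$|x|\le2\|x\|\max_k\lceil J_k/k\rceil\le2\|x\|\Big(1+\sum_kJ_k/k\Big).$$
The first claim follows from $\mathbb EJ_k=O(\lambda)$.

For the second, split the coordinates into blocks $[j,2j)$, with $j$ a power of two. By the triangle inequality, some such $j$ has $\nu(j)|x_j|\ge\|x\|/\lambda$. If $j\le\tau$, then $|x|\ge|x_j|\ge\nu(j)|x_j|/\tau$. Otherwise, except with probability $(1-\tau/j)^j\le e^{-\tau}$, some $k\le j$ has $J_k\ge j/\tau$. In that case $|x|\ge\nu(j/\tau)|x_j|\ge\nu(j)|x_j|/\tau$. ∎

We next partition $\ell_\infty$. Fix a set $Y\subset\mathbb Z^d$ of $N$ points and an integer $R\ge1$, and put $h=\lceil\log d\rceil$. Start with the single box $\mathbb Z^d$. In step $k=1,\dots,d$, split each box that meets $Y$ as follows.

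1. Let the integer $\mu$ be a median of the $k$th coordinates of the points of $Y$ in the box.
2. Independently choose $\theta$ uniformly in $\{0,\dots,R-1\}$, and $I\in\{0,\dots,h\}$ with $\Pr[I\le i]=2^{i-h}$.
3. Cut the box into slabs along coordinate $k$, at the positions $\mu\pm(jR+\theta+\frac12)$ for all integers $j\ge I$.

**Lemma 9.** Every final box that meets $Y$ has $\ell_\infty$-diameter at most $2(h+1)R$. Any $x\in Y$ and $y\in\mathbb Z^d$ are separated with probability at most $(4\log N+2)\|x-y\|_\infty/R$.

*Proof.* The diameter bound is immediate. Let $\delta=\|x-y\|_\infty$; we may assume $\delta\le R$. Condition on the history before step $k$, and suppose $x,y$ are still together. Put $j_0=\lfloor|x_k-\mu|/R\rfloor$.

At most $\delta$ half-integers lie between $x_k$ and $y_k$. Each is at distance less than $(j_0+2)R$ from $\mu$. A cut at any one of them requires a particular value of $\theta$, and requires $I\le j_0+1$. So step $k$ separates $x,y$ with probability at most
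$$\frac\delta R\Pr[I\le j_0+1]\le\frac\delta R\Big(4\Pr[I\le j_0-1]+\frac2d\Big).$$
If $I\le j_0-1$, the slab containing $x$ lies strictly on one side of $\mu$. The number of points of $Y$ in the box of $x$ then drops by at least half. This happens in at most $\log N$ steps. Taking expectations and summing over $k$ proves the claim. ∎

For $N\le2n$, the induced partition of $Y$ is computed in time $O(nd)$. In each step we radix sort by box and coordinate, read off the medians, and relabel.

**Corollary 10.** For an integer $2\le q\le n$, one can compute $O(\log_qn)$ partitions of $X$ with stretch $q\log^{O(1)}n$, in time $O(nT\log_qn)$.

*Proof.* Scale the coordinates as in Lemma 8. Apply Lemmas 9 and 7 in the norm $|\cdot|$, and use $\mathbb E|x-y|=O(\lambda^2)\|x-y\|$. Take $\tau=\Theta(\log n)$. With probability $1-n^{-C}$, all pairs in $X$ satisfy $\|x-y\|\le\tau\lambda|x-y|$, which converts the diameters back to $\|\cdot\|$. Since $\operatorname{diam}X\le n^{O(1)}$, for large $C$ the failure event adds at most $1\le\|x-y\|$ to each expectation. ∎

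### 3.2 All scales in one pass

Corollary 10 takes linear time only when there are $O(1)$ scales. Once $A$ is small, we can handle all scales simultaneously.

**Lemma 11.** If $m=|A|\le n^{1/4}$, an $O(\log^6(2md))$-assignment can be computed in time $O(nT)$.

*Proof.* Draw scalings from Lemma 8 until
$$\|a-a'\|\le\tau\lambda|a-a'|\quad\text{for all }a,a'\in A, \tag{2}$$
where $\tau=\Theta(\log 2m)$. Each trial succeeds with probability at least $1/2$, so the conditioning at most doubles $\mathbb E|x|$. Work in the scaled coordinates.

Choose $L=O(\log n)$ with $2^L$ at least the $|\cdot|$-diameter of $X$. Run the box procedure with $Y=A$ at each scale $R=2^0,\dots,2^L$.

*The automaton.* Define the *state* of $b$ after step $k$ to be the lexicographically least pair $(j,a)\in\{0,\dots,L+1\}\times A$ such that $b$ and $a$ share a box after step $k$ at every scale $2^i$ with $j\le i\le L$. The condition is vacuous for $j=L+1$, so the state exists.

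Suppose the state before step $k$ is $(j,a)$. Boxes only shrink, so the next state $(j',a')$ has $j'\ge j$. At a scale $2^i$ with $i\ge j$, the points $b$ and $a'$ share a box after step $k$ exactly when both of the following hold:

- $a$ and $a'$ shared a box before step $k$;
- $b_k$ lies in the interval defining the new slab of $a'$.

The intervals of all points of $A$ at all scales have $O(mL)$ endpoints in total. The next state therefore depends only on $(j,a)$ and on the rank of $b_k$ among these endpoints.

For each $k$, tabulate this transition function in time $O((mL)^3)=O(n)$. Find the ranks for all $b\in B$ by one radix sort, and update each state by one lookup. The total time is $O(nd)$.

*Accuracy.* Run the construction twice independently, with the same scaling. For each $b$, keep the final state $(j,c(b))$ with the smaller $j$. Then $|b-c(b)|=O(\lambda2^j)$.

Let $a^*\in A$ be nearest to $b$ in $\|\cdot\|$. Put $\delta=|b-a^*|\ge1$ and $\beta=4\log m+2$. Given the scaling, Lemma 9 and a union bound over scales give
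$$\Pr[j>i]\le\min\{1,2\beta\delta/2^i\}^2 .$$
Hence $\mathbb E2^j=1+\sum_{i=0}^L2^i\Pr[j>i]=O(\beta\delta)$. By (2),
$$\|b-c(b)\|\le\|b-a^*\|+\tau\lambda\big(\delta+|b-c(b)|\big).$$
Averaging over the scaling as well, the expectation is $O(\tau\beta\lambda^4)\|b-a^*\|$. ∎

### 3.3 Reaching a constant factor

**Lemma 12 (low dimension).** Suppose $d,1/\varepsilon\le\sqrt{\log n}$ and $m=|A|\le\log^{O(1)}n$. Then values $D_a\in[\mathrm{opt}_a,(1+\varepsilon)\mathrm{opt}_a]$ can be computed in time $O(nT)$.

*Proof.* Divide the integer range of each axis $k$ into $O(m\varepsilon^{-1}\log n)$ intervals, so that on each interval every function $t\mapsto|t-a_k|$, $a\in A$, is zero or varies by a factor of at most $1+\varepsilon$. This defines $2^{O(\sqrt{\log n}\log\log n)}=n^{o(1)}$ boxes.

Locate the points of $B$ by radix sort, and keep one point from each occupied box. By monotonicity, each $\mathrm{opt}_a$ grows by a factor of at most $1+\varepsilon$. Finish by brute force. ∎

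**Lemma 13 (improving an assignment).** If $m=|A|\le n^{1/4}$, a $K$-assignment $c$ can be turned into a $9$-assignment in time $O(nT+nm^8K^2\lambda)$.

*Proof.* Let $F=\{\varphi_{a-a'}:a,a'\in A\}$ and $[x]=\max_{\varphi\in F}|\varphi(x)|$. This seminorm satisfies $[x]\le\|x\|$ for all $x$, and $\|a-a'\|\le2[a-a']$ on $A$. Precompute all values $\varphi(a)$, and the sums $P_k=\sum_{\varphi\in F}|\varphi(e_k)|$.

Fix $b$ and let $u=b-c(b)$. Sign invariance gives $\sum_k|\varphi(e_k)||u_k|\le\|u\|$ for each $\varphi\in F$. Thus
$$Z:=\sum_kP_k|u_k|\le m^2\|u\|.$$
If $Z=0$, all values $\varphi(u)$ vanish. Otherwise draw $k$ with probability $P_k|u_k|/Z$. Then $Z\varphi(e_k)\operatorname{sign}(u_k)/P_k$ has mean $\varphi(u)$ and absolute value at most $Z$.

Average over $s=\lceil m^6K^2\rceil$ draws, using the same draws for all $\varphi$. The largest error $\xi$ over $F$ satisfies
$$\mathbb E[\xi\mid u]\le(m^2Z^2/s)^{1/2}\le\|u\|/K .$$
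Since $\varphi(b-a)=\varphi(u)+\varphi(c(b)-a)$, we now know every $[b-a]$ to within $\xi$. Let $c'(b)$ minimize the estimate. If $a^*\in A$ is nearest to $b$, then $[b-c'(b)]\le[b-a^*]+2\xi$, and so
$$\|b-c'(b)\|\le\|b-a^*\|+2[a^*-c'(b)]\le5\|b-a^*\|+4\xi .$$
The expectation is at most $9\|b-a^*\|$. Using prefix sums for the draws, the time per point is $O(d+s(m^2+\lambda)+m^3)$. ∎

### 3.4 Proof of Theorem 1

In each of the following rounds we obtain $K$-estimates and resample with $M=\lceil K\rceil$.

1. Corollary 10 with $q=\lceil n^{1/10}\rceil$ reduces $|A|$ to $n^{1/10}\log^{O(1)}n\le n^{1/4}$.
2. Lemmas 11 and 6 reduce $|A|$ to $O(\log^6n)$.
3. If $d>\sqrt{\log n}$, apply Lemmas 11 and 6 again. This reduces $|A|$ to $O(\log^6(d\log n))=O(\log^6d)$.

We can now obtain $O(1)$-estimates in time $O(nT)$. If $d\le\sqrt{\log n}$, use Lemma 12 with $\varepsilon=1$. Otherwise use Lemmas 11, 13 and 6; the extra term in Lemma 13 is $n\log^{O(1)}d=O(nd)$.

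Resample once more with $M=1$, and compute the weighted cost of the remaining point by scanning $B$. The whole procedure takes time $O(nT)$. By (1), its output has mean $\mathrm{CH}$ and variance $O(\mathrm{CH}^2)$. Average $O(\varepsilon^{-2})$ independent runs and apply Chebyshev's inequality. ∎

## 4. Separating the dimension from the accuracy

We prove Theorem 2. Here $\|\cdot\|=\|\cdot\|_p$, constants may depend on $p$, and $\Lambda=\log(2d/\varepsilon)$.

### Step 1: preparation

We construct a weighted set $A$ whose cost $\Phi$ lies in $(1\pm\varepsilon)\mathrm{CH}$ with probability at least $0.99$. For some $K=\Lambda^{O(1)}$, we also construct:

- $K$-estimates $D_a$;
- independently of the estimates, a random *hub* $z$ for each pair $(a,b)$, retrievable in time $\Lambda^{O(1)}$.

The prefix sums of $(|a_k-z_k|^p)_k$ and $(|b_k-z_k|^p)_k$ will be stored. Moreover,
$$Z_{ab}:=2^{p-1}(\|a-z\|^p+\|b-z\|^p)\quad\text{satisfies}\quad \mathbb EZ_{ab}^2\le K^2\|a-b\|^{2p}. \tag{3}$$

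We use the following consequence of Markov's inequality. The minimum of $r=\lceil2p\rceil+1$ independent nonnegative variables, each of mean at most $\mu$, exceeds $t\mu$ with probability at most $t^{-r}$. Its $2p$th moment is therefore $O(\mu^{2p})$.

*Case I: $\varepsilon\ge n^{-1/20}$.* Run rounds 1 and 2 of Section 3.4, with the sample sizes multiplied by $C/\varepsilon^2$. The first sample still has size at most $n^{1/4}$. The second has size $m=O(\varepsilon^{-2}\log^6n)$, and by (1) it has the required accuracy.

If $d,1/\varepsilon\le\sqrt{\log n}$, apply Lemma 12 and output $\sum_a w_aD_a$. This takes time $O(nd)$, and we are done.

Otherwise $\log(2md)=O(\Lambda)$, so Lemmas 11 and 6 give the estimates. Compute $r$ further independent assignments. For each $b$, let $z\in A$ be the closest of its $r$ assigned points, and use $z$ as the hub of every pair $(a,b)$. Since $\operatorname{dist}(b,A)\le\|a-b\|$ and $\|a-z\|\le\|a-b\|+\|b-z\|$, (3) holds. Store prefix sums for each $b$ with its hub, and for all pairs in $A$. The total time is $O(nd+m^2d)=O(nd)$.

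*Case II: $\varepsilon<n^{-1/20}$.* Now $\Lambda=\Theta(\log n)$. Keep all of $A$, and obtain the estimates from Corollary 10 with $q=2$. Draw $r$ further independent lists of partitions. Choose a representative in every part, and store prefix sums for each point with each of its $O(\log n)$ representatives. The hub of $(a,b)$ is their common representative that minimizes $\|a-z\|+\|b-z\|$. The stretch bound gives (3). The total time is $O(nd\log n)$.

### Step 2: distance estimates at each accuracy

Fix $A$ and the estimates $D_a$. For a large constant $C$, put
$$\sigma=\frac{\varepsilon}{CK},\qquad L=\lceil\log(1/\sigma)\rceil,\qquad M_\ell=\lceil L4^{-\ell}\sigma^{-2}\rceil,\qquad g=\sum_{\ell=1}^LM_\ell .$$
Let $\eta=4^{-L}/g$ in Case I, and $\eta=4^{-L}/n$ in Case II. In both cases $\log(1/\eta)=O(\Lambda)$.

For a pair $(a,b)$ with hub $z$, sample coordinate $k$ with probability
$$\pi_k=2^{p-1}(|a_k-z_k|^p+|b_k-z_k|^p)/Z_{ab}.$$
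The stored prefix sums allow this in time $O(\log 2d)$. The variable $|a_k-b_k|^p/\pi_k$ has mean $\|a-b\|^p$, and by convexity it lies in $[0,Z_{ab}]$.

For $1\le\ell\le L$, average $O(4^\ell K^2\Lambda)$ such samples and add $2^{-\ell}Z_{ab}/K$. By Hoeffding's inequality, the result $U_{ab}$ satisfies
$$\|a-b\|^p\le U_{ab}\le\|a-b\|^p+2^{1-\ell}Z_{ab}/K \tag{4}$$
except with probability $\eta$.

Given $a$ and $\ell$, compute $U_{ab}$ for every $b\in B$, and define $Y_\ell(a)\in[0,D_a]$ as follows.

- In Case I, split $B$ into $\lceil n/g\rceil$ fixed blocks of size at most $g$. In each block, compute $\|a-b\|$ exactly for the point minimizing $U_{ab}$. Let $Y_\ell(a)$ be the minimum of these distances and $D_a$.
- In Case II, let $Y_\ell(a)=\min\{D_a,\min_bU_{ab}^{1/p}\}$.

Let $b^*$ be nearest to $a$. Except with probability $4^{-L}$, (4) holds throughout the block of $b^*$ in Case I, and throughout $B$ in Case II. Then
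$$1\le\frac{Y_\ell(a)}{\mathrm{opt}_a}\le\Big(\frac{Y_\ell(a)}{\mathrm{opt}_a}\Big)^p\le1+\frac{2^{1-\ell}Z_{ab^*}}{K\,\mathrm{opt}_a^p}.$$
Set $f(a)=\mathrm{opt}_a/D_a$, $f_\ell(a)=Y_\ell(a)/D_a$ and $f_0=0$. All these values lie in $[0,1]$. Averaging over the hubs and the coordinate samples, (3) gives
$$\mathbb E(f_\ell(a)-f(a))^2\le5\cdot4^{-\ell}\qquad(0\le\ell\le L). \tag{5}$$

### Step 3: combining the accuracies

Let $W=\sum_a w_aD_a$. If $a$ is drawn with probability $w_aD_a/W$, then $\mathbb Ef(a)=\Phi/W$. For each $\ell=1,\dots,L$, average $f_\ell(a)-f_{\ell-1}(a)$ over $M_\ell$ such draws, with fresh coordinate samples each time. Let $S$ be the sum of the $L$ averages, and output $WS$.

Given the hubs, all draws are independent, and the mean of $S$ telescopes to the mean of $f_L$. Splitting the error into conditional bias and variance, and using (5), we get
$$\mathbb E(S-\Phi/W)^2\le5\cdot4^{-L}+\sum_{\ell=1}^L\frac{O(4^{-\ell})}{M_\ell}=O(\sigma^2).$$
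Now average over the estimates $D_a$ as well:
$$\mathbb E|WS-\Phi|=O(\sigma)\,\mathbb EW=O(\varepsilon/C)\,\Phi .$$
Markov's inequality proves correctness.

Coordinate sampling takes time $n\Lambda^{O(1)}\sum_\ell4^\ell M_\ell=n\varepsilon^{-2}\Lambda^{O(1)}$. In Case I we have $g\le n$, so at most $2g\lceil n/g\rceil=O(n)$ distances are computed exactly. Finally,
$$\varepsilon^{-2}\Lambda^{O(1)}=O\big(d+\varepsilon^{-2}\log^{O(1)}(2/\varepsilon)\big),$$
as one sees by considering $d\ge\varepsilon^{-4}$ and $d<\varepsilon^{-4}$ separately. This proves Theorem 2. ∎

## 5. Arbitrary norms

Coordinates now carry no useful structure, so we build partitions and sketches from the functionals $\varphi_x$.

### 5.1 A first crude estimate

**Lemma 14.** Let $S\subseteq X$ have $N$ points, where $N$ exceeds an absolute constant, and let $r\ge1$. In time $O(N(T+\log N))$, with $O(N)$ oracle calls, one can sample a partition of $S$, with some parts marked *finished*, such that:

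1. finished parts have diameter at most $4r$;
2. any $x,y$ are separated with probability $O(N^{2/3})\|x-y\|/r$;
3. in expectation, $\Omega(N)$ points lie in parts that are finished or have size at most $N^{11/12}$.

*Proof.* Put
$$s=\lceil N^{1/6}\rceil,\qquad J=10s^2,\qquad M=\lfloor N/(100J)\rfloor,\qquad \rho=r/10 .$$
We construct linear functionals $\psi_1,\dots,\psi_J$. Write $|u|_t=\max_{j\le t}|\psi_j(u)|$, with $|u|_0=0$.

*Grids.* For $1\le t\le J+1$, let $G_t=\sum_{j<t}g_j\psi_j$, with fresh independent coefficients $g_j$ uniform in $[-1,1]$. Let $\Pi_t$ partition $S$ into *cells* according to $\lfloor sG_t(x)/\rho+\theta\rfloor$, where $\theta$ is a fresh uniform variable in $[0,1]$. Points in the same cell satisfy $|G_t(x-y)|<\rho/s$. Conditioning on all but one coefficient shows that, given $\psi_1,\dots,\psi_{t-1}$,
$$|x-y|_{t-1}\ge\rho\quad\Longrightarrow\quad\Pr[x,y\text{ share a cell of }\Pi_t]\le1/s. \tag{6}$$
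Call a cell *large* if it has at least $N/\sqrt s$ points.

*Batch $t$, for $t\le J$.* Draw independent uniform points $x_1,\dots,x_M$ of $S$, and then a stream of $2M$ more. Pair each stream point with the first unpaired $x_i$ in its cell of $\Pi_t$, if there is one. Set $\psi_t=\sum\pm\varphi_{x-y}$, summing over the resulting pairs $(x,y)$ with independent random signs.

*Output.* Choose $t=J+1$ with probability $1/2$, and otherwise choose $t$ uniformly in $\{1,\dots,J\}$. Compute $\Pi_t$ on all of $S$. In each cell choose a uniform pivot and a uniform radius in $[r,2r]$. Split off the points of the cell within that distance of the pivot, as a finished part.

Forming all the $G_t$ costs $O(J^2d)=O(Nd)$. Each batch evaluates and sorts only its own $3M$ points. The resource bounds and property 1 follow.

*Property 2.* For fixed $u$, the random signs give $\mathbb E\psi_j(u)^2\le M\|u\|^2$. Hence $\mathbb EG_t(u)^2\le N\|u\|^2$. The grid therefore separates $x,y$ with probability at most $s\sqrt N\|x-y\|/\rho$. The final ball adds at most $\|x-y\|/r$.

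*Property 3.* Draw $x$ uniformly from $S$, and $y$ uniformly from the cell of $x$ in $\Pi_t$. Let $q_t$ be the probability, over all the randomness, that this cell is not large or $\|x-y\|\le r$. It suffices to show that $q_t$ has expectation $\Omega(1)$ for the output index $t$. This is clear if $\frac1J\sum_{t\le J}q_t\ge1/4$. Assume otherwise; we show that $q_{J+1}=\Omega(1)$.

If the stream in batch $t$ continued forever, each $x_i$ and its partner would be distributed as the pair $(x,y)$ above. Two bad events have probability $o(1)$ as $N\to\infty$.

- Some large cell receives fewer of the $2M$ stream points than points $x_i$. By Chebyshev's inequality and a union bound over at most $\sqrt s$ cells, this has probability at most $3s/M$.
- The pair lies in a large cell and $|x-y|_{t-1}\ge\rho$. Each ordered pair in a large cell is drawn with probability at most $\sqrt s/N^2$. By (6), this event has probability at most $1/\sqrt s$.

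Call a pair formed in batch $t$ *useful* if $|x-y|_{t-1}<\rho$ and $|x-y|_t\ge5\rho$. If $\|x-y\|>r$, then $\varphi_{x-y}(x-y)\ge5\rho$, so at least one of the two signs for this pair makes $|\psi_t(x-y)|\ge5\rho$. The expected number of useful pairs is thus at least
$$\sum_{t\le J}\frac M2(1-q_t-o(1))\ge(3/8-o(1))MJ .$$

Call $x$ *light* if fewer than $N/s$ points $z\in S$ have $|x-z|_J<\rho$. Suppose a useful pair in batch $t$ has no light endpoint. The neighborhoods of its two endpoints then supply at least $N^2/s^2$ ordered pairs $(z,z')$ with
$$|z-z'|_{t-1}<3\rho<|z-z'|_t .$$
Since $|\cdot|_t$ is nondecreasing in $t$, a given pair $(z,z')$ does this for at most one $t$. So at most $s^2$ batches contain a useful pair with no light endpoint. These batches contain at most $MJ/10$ pairs.

Distinct pairs use distinct draws. The expected number of draws that repeat an earlier point is at most $(3MJ)^2/(2N)\le0.045MJ$. Hence the expected number of light points is at least
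$$(0.375-0.1-0.045-o(1))MJ=\Omega(N).$$
By (6), the cell of a light point in $\Pi_{J+1}$ has expected size at most $2N/s$. It is therefore large with probability at most $2/\sqrt s$. This gives $q_{J+1}=\Omega(1)$. ∎

**Corollary 15.** One can compute $O(n^{3/4})$-estimates with $O(n\log\log n)$ oracle calls, in time $O(nT\log\log n+n\log n)$.

*Proof.* Fix $r$. Repeat Lemma 14 until at least $cN$ points satisfy the condition in property 3, where $c>0$ is a small constant. Each trial succeeds with constant probability, so the expected time and the separation probabilities grow by a constant factor. Recurse on the unfinished parts. Finish parts of constant size by repeatedly removing a ball of uniform radius in $[r,2r]$ around a remaining point.

Every unfinished part has at most $(1-c)N$ points. The separation bounds along the recursion therefore form a geometric series, with sum $O(n^{2/3})\|x-y\|/r$. All final parts have diameter at most $4r$.

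Charge the cost of each split to its $cN$ distinguished points. Whenever a point is charged, it either becomes finished or the logarithm of the size of its part is multiplied by at most $11/12$. Each point thus pays for $O(\log\log n)$ calls and $O(T\log\log n+\log n)$ time.

Apply Lemma 7 with $q=\lceil n^{1/12}\rceil$, which needs only $O(1)$ scales. ∎

### 5.2 Estimates whose quality depends only on $|A|$

We use the following result of Arya et al. [11]. In Euclidean space of constant dimension, $m$ points can be preprocessed in time $O(m\log m)$ so that a 2-approximate nearest neighbor of any query is found in time $O(\log m)$.

**Lemma 16.** If $m=|A|$ satisfies $m^{1.1}=O(n)$, then $O(m^{0.6})$-estimates can be computed with $O(n)$ oracle calls, in time $O(n(T+\log m))$.

*Proof.* For a list $F$ of oracle functionals, put
$$|x|_F=\Big(\sum_{\varphi\in F}\varphi(x)^2\Big)^{1/2}\le\sqrt{|F|}\,\|x\|.$$
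Call $F$ *$\alpha$-faithful* on a set if $\|x-y\|\le\alpha|x-y|_F$ for all $x,y$ in that set.

Let $\kappa=10^4$. A *sketch* of $F$ is the linear map $Gx=\sum_{\varphi\in F}\varphi(x)g_\varphi$, where the $g_\varphi$ are independent standard Gaussians in $\mathbb R^\kappa$. It is formed in time $O(|F|d)$ and applied in time $O(d)$. Its *distortion* is the least $\Delta\ge1$ such that
$$\Delta^{-1}|x-y|_F\le\|G(x-y)\|_2\le\Delta|x-y|_F\qquad\text{for all }x,y\in A.$$
The vector $Gx$ is distributed as $|x|_F$ times a standard Gaussian. By a union bound, the largest distortion of at most $m$ sketches exceeds $t\ge1$ with probability $O(m^3t^{-\kappa})$. Its fourth moment is therefore $O(m^{12/\kappa})$.

*Building a faithful list.* Place $A$ at the leaves of a tree of depth 10 in which each node has at most $\lceil m^{0.1}\rceil$ children. Identify each node with the set of its leaves. Leaves receive the empty list, which is 1-faithful on them.

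Process the tree level by level. At a node $V$, do the following for each child $R$. Draw a fresh sketch $G$ of its list $F_R$. For every $x\in V$, find $y\in R$ such that $Gy$ is a 2-approximate nearest neighbor of $Gx$ in $G(R)$, and record $\varphi_{x-y}$. The list $F_V$ consists of the children's lists and all the recorded functionals.

Suppose the children's lists are $\alpha$-faithful, with $\alpha\ge1$, and let $\Delta$ be the largest distortion at this level. Take $x,z\in V$. Let $R$ be the child containing $z$, and let $y\in R$ be the point found for $x$. Then $|x-y|_{F_R}\le2\Delta^2|x-z|_{F_R}$, so
$$\|y-z\|\le\alpha|y-z|_{F_R}\le3\alpha\Delta^2|x-z|_{F_R}.$$
Also,
$$\|x-y\|\le2\varphi_{x-y}(x-y)\le2|\varphi_{x-y}(x-z)|+2\|y-z\| .$$
Together these give $\|x-z\|\le11\alpha\Delta^2|x-z|_{F_V}$.

The root list $F$ therefore has size $O(m^{1.1})$ and is $\alpha$-faithful on $A$, where $\alpha$ is the product of the ten factors $11\Delta^2$. Conditioning level by level gives $\mathbb E\alpha^2=O(m^{120/\kappa})$. The construction takes time $O(m^{1.1}(T+\log m))$.

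*Computing the estimates.* Draw a fresh sketch $G$ of $F$, with distortion $\Delta$, and put $\gamma=\alpha\Delta$. Then $\|a-a'\|\le\gamma\|G(a-a')\|_2$ on $A$.

Assign each $b\in B$ to a 2-approximate nearest neighbor $c(b)\in A$ under $G$. For $z\in c(B)$, let $r_z=\min\{\|b-z\|:c(b)=z\}$. For each $a$, find a 2-approximate nearest neighbor $(Gz,r_z)$ of $(Ga,0)$ among these points of $\mathbb R^{\kappa+1}$. Set
$$D_a=\|a-z\|+r_z\ge\mathrm{opt}_a .$$

Let $b$ be nearest to $a$, and put $y=c(b)$ and $v=\|G(a-b)\|_2$. Then $\|G(a-y)\|_2\le3v$, and so $r_y\le\|b-y\|\le\mathrm{opt}_a+3\gamma v$. Consequently,
$$D_a\le4\gamma\big(\|G(a-y)\|_2+r_y\big)=O(\alpha^2\Delta^2)(\mathrm{opt}_a+v).$$
Given $F$, we have $\mathbb Ev^2\le\kappa|F|\,\mathrm{opt}_a^2$. The Cauchy–Schwarz inequality now yields
$$\mathbb ED_a=O(m^{0.55+126/\kappa})\,\mathrm{opt}_a=O(m^{0.6})\,\mathrm{opt}_a. \qquad ∎$$

### 5.3 Proof of Theorem 3

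For a large constant $C$, put
$$h_0=n^{3/4},\qquad h_{i+1}=h_i^{0.8},\qquad m_i=\lceil Ch_i/\varepsilon^2\rceil .$$
Use Corollary 15 and resample $m_0$ points.

While $h_i>2$, split the current set into groups of size at most $\lceil h_i^{1.1}\rceil$. This takes $1+O(\varepsilon^{-2}h_i^{-0.1})$ groups. Apply Lemma 16 to each group, which is allowed because $h_0^{1.21}\le n$. We obtain $O(h_i^{0.66})$-estimates, and resample $m_{i+1}$ points.

When $h_i\le2$, only $O(\varepsilon^{-2})$ points remain. Compute their cost exactly.

There are $O(\log\log n)$ rounds, and
$$\sum_ih_i^{-0.1}\log h_i=O(1),\qquad\sum_i\log h_i=O(\log n).$$
These sums give the claimed bounds on time and oracle calls. The exponent in (1) is
$$O(\varepsilon^2/C)\Big(1+\sum_ih_i^{-0.14}\Big)=O(\varepsilon^2/C).$$
Chebyshev's inequality completes the proof. ∎

## 6. The lower bound

We prove Theorem 4. Let $m=\lfloor c/\varepsilon^2\rfloor\le n$ for a small constant $c>0$. Take
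$$A=\{e_1,\dots,e_m\},\qquad B=\{e_{n+1},\dots,e_{2n}\},\qquad v_{ij}=(e_i-e_{n+j})/\sqrt2 .$$

*Encoding a matrix in a norm.* Let $N_{ij}$ be the norm whose unit ball is the convex hull of the Euclidean unit ball and $\pm1.1v_{ij}$. It equals $\|\cdot\|_2$ outside the closed double cone $C_{ij}$ around $\pm v_{ij}$ of half-angle $\arccos(1/1.1)<30^\circ$. The lines spanned by distinct $v_{ij}$ meet at angles of at least $60^\circ$, so these cones intersect only at the origin.

For $H\in\{0,1\}^{m\times n}$, define $\|x\|_H=N_{ij}(x)$ if $x\in C_{ij}$ and $H_{ij}=1$, and $\|x\|_H=\|x\|_2$ otherwise. Near each nonzero point, this function agrees with a single norm. It is therefore convex along lines that avoid the origin, and by continuity along all lines. So it is a norm. Multiplying it by 2 would meet our normalization and does not affect the argument.

Its value and a subgradient at any point are determined by at most one entry of $H$. Each oracle call can thus be simulated by one query to $H$.

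If $H$ has $Q$ nonzero rows, then $\mathrm{CH}(A,B)=\sqrt2(m-Q/11)$. Approximating $\mathrm{CH}$ therefore determines $Q$ to within $11\varepsilon m\le11\sqrt{cm}$.

*A hard distribution.* Choose the rows of $H$ independently. Each row is zero with probability $1/2$, and otherwise has a single 1 in a uniform position. By averaging, it suffices to consider deterministic algorithms. Suppose one makes at most $mn/100$ queries.

After $k$ zeros and no 1 have been seen in a row, a new query to that row finds a 1 with probability $1/(2n-k)\le1/n$. The expected number of ones found is thus at most $m/100$. With probability at least $0.96$, at most $m/4$ are found. Also, at most $m/50$ rows receive $n/2$ or more queries.

On this event, at least $m/2$ rows have revealed no 1 and have received fewer than $n/2$ queries. Given the transcript, the rows are independent, and each of these rows is nonzero with probability
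$$\frac{n-k}{2n-k}\in[1/3,1/2].$$
Hence $Q$ is conditionally a sum of independent indicators with variance at least $m/9$. By the Berry–Esseen theorem, it lies in any given interval of length $22\sqrt{cm}$ with probability $O(\sqrt c+m^{-1/2})$. This is less than $1/2$ if $c$, and then $\varepsilon_0$, are chosen small enough.

The success probability is therefore at most $0.54$. So more than $mn/100=\Omega(n/\varepsilon^2)$ calls are necessary. ∎
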